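# Isotropy and a universal polar winding law for the paths of a quantum plasma on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Fantoni [arXiv:2303.11988] argued that the imaginary-time paths of a fermion plasma on a sphere have anisotropic shapes and tend to wind about the poles. We replace this qualitative picture with rigorous results for the same interacting, node-restricted path integral. The shapes are isotropic for every number $M$ of time slices. The winding number $W$ about the polar axis obeys
$$\langle e^{2\pi i\alpha W}\rangle=1-\frac{2\pi}{\Theta}\,\alpha\tanh\Big(\frac{\alpha\ln M}{2}\Big)+O(\alpha^2)$$
uniformly in $M$, where $\Theta$ is the degeneracy parameter. At given $\Theta$, the coupling, the statistics and the nodes affect only the remainder, whose order is optimal. We deduce the tail of $W$, the asymptotics of all its even moments, and the exact cusp of the free energy in an Aharonov–Bohm flux.

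## I. Introduction

Fantoni simulated electrons on a sphere by restricted path integral Monte Carlo [1] and later discussed the shapes of the paths [2]. He observed that a change of azimuth costs little action near a pole. He concluded that the conformations are anisotropic, with paths winding along the parallels there, and suggested that ring paths closing around the sphere through permutations could signal superconductivity. A more recent simulation [3] reports that beads move slowly near the poles. These works do not quantify the winding.

We show that the equilibrium shapes have no anisotropy. This part is elementary, and it corrects the interpretation in Ref. [2]. The winding about the poles is real, but it occurs equally about every axis. Our main result, Theorem 2, gives its asymptotic law at any coupling and temperature, with an error bound uniform in the time step.

Much is known for *free planar* paths. The study of Brownian winding goes back to Spitzer [4], and the use of a magnetic flux as generating variable to Edwards [5]. The mean area encircled $n$ times by a Brownian loop is proportional to $n^{-2}$ [6]. Werner [7] proved that the area itself becomes deterministic at large $n$; see Refs. [8,9] for refinements. Sauzedde also studied the logarithmic divergence of the integrated squared winding of mollified paths [10]. For random walks the winding lives on the scale $\ln M$ and obeys hyperbolic laws [11]. The closest discrete result is Budd's generating function for the *mean* area of index $n$ of a square-lattice loop [12]. It contains a hyperbolic sine that is the counterpart of the one in Eq. (3.3) below, although he extracts the asymptotics only at fixed $n$. For interacting bosons, Nelson and Stern [13] related the winding variance about a rod to the superfluid density.

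We borrow from Werner the idea that large windings self-average over the point of observation, and from Ref. [8] the comparison of pieces of a loop with free paths. The new ingredient is a pathwise estimate, Lemma 4, which has the sharp order $\alpha^2$ throughout the crossover between the discrete and continuum regimes. Being pathwise, it survives the Coulomb weight, the fermion sign and the nodal restriction.

Section II defines the path integral, Section III states and proves the results, and Section IV discusses their consequences and limits.

## II. The problem

We consider $N$ spinless electrons of mass $m_e$ at the points $ax_i$, with $x_i$ on the unit sphere. The Hamiltonian is
$$\mathcal H=-\frac{\lambda}{a^2}\sum_i\Delta_i+V,\qquad V=\sum_{i<j}\frac{e^2}{a|x_i-x_j|},\qquad\lambda=\frac{\hbar^2}{2m_e}.\tag{2.1}$$
At inverse temperature $\beta$, with $M$ time slices, put $b=\lambda\beta/a^2$ and $h=b/M$. The area measure $du$ is normalized to one, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. We work on the sphere itself, with no periodic identification of the polar angle $\theta$.

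In Ref. [2] a link of geodesic length $s$ carries the factor $k_h=h^{-1}e^{-s^2/4h}$. Let $p_t$ be the kernel of $e^{t\Delta}$ with respect to $du$. The Cheeger–Yau bound [14] and the short-time expansion [15] give
$$k_h\le p_h,\qquad\ln\frac{p_h}{k_h}=\frac h3+\frac{s^2}{12}+O(h^2+s^4)\quad(s\le1).\tag{2.2}$$
A *chain* is a Markov chain with kernel $p_h$ and at most $M$ steps. It is *stationary* if its starting point is uniform. We use the standard bounds
$$\|p_t(x,\cdot)\|_q\le Ct^{-1+1/q}\quad(0<t\le b),\qquad\mathbb Es^2=4h+O(h^2),\qquad\mathbb Es^{2k}\le C_kh^k.\tag{2.3}$$

For a permutation $P$, let $w_P$ be the unnormalized Wiener measure on $N$ paths with $x_i(b)=x_{P(i)}(0)$. The beads $x_{i,j}=x_i(jh)$ then have density $\prod_{\rm links}p_h$. An *ensemble* is specified by a real weight $G_M$, through
$$\langle O\rangle=\frac1{\Xi_M}\sum_N\frac1{N!}\sum_P\int dw_P\,G_M\,O,\qquad\langle1\rangle=1.\tag{2.4}$$
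We call it *admissible* if:

1. $G_M$ is invariant under a common rotation of all paths;
2. $|G_M|\le g_N$, with $\sum_Ng_NC^N<\infty$ for every $C$;
3. $\liminf_{M\to\infty}\Xi_M>0$.

For signed weights, "law" and "Prob" refer to the averages (2.4).

The primitive approximation for the plasma at fugacity $z$ is
$$G_M=z^N\chi\,\exp\Big[-\frac\beta M\sum_{j=0}^{M-1}V(x_{1,j},\dots,x_{N,j})\Big]\prod_{\rm links}\frac{k_h}{p_h}.\tag{2.5}$$
For the restricted paths [16] of Refs. [1,2], $\chi=1$ if $P$ is even and
$$\det\big[e^{-s^2(x_{i,j},\,x_{k,0})/4jh}\big]_{i,k}>0\qquad(j=1,\dots,M),\tag{2.6}$$
and $\chi=0$ otherwise. For exact fermions $\chi={\rm sgn}\,P$, and for bosons $\chi=1$. For distinguishable particles $\chi$ selects $P={\rm id}$. The canonical ensemble keeps a single $N$. Section III F shows that all these ensembles are admissible.

Let $\delta_u(x,x')\in(-\pi,\pi)$ be the change of azimuth about the axis $u$ along the shortest arc from $x$ to $x'$. It is defined for almost every $u$, and
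$$|\delta_u(x,x')|\le2\pi s/|u\times x|.\tag{2.7}$$
Indeed, the azimuth changes at a rate at most $2/|u\times x|$ if $s\le|u\times x|/2$, and otherwise the bound exceeds $\pi$. The winding number is the integer
$$W(u)=\frac1{2\pi}\sum_{\rm links}\delta_u=-W(-u).$$
For the polar axis, $W=W(\hat z)$ is the net number of crossings of the seam $\varphi=\pm\pi$. By rotation invariance,
$$\langle f(W)\rangle=\Big\langle\int du\,f(W(u))\Big\rangle.\tag{2.8}$$

With surface density $\sigma=\langle N\rangle/4\pi a^2$, the degeneracy parameter of Ref. [2] is $\Theta=1/(2\lambda\beta\sigma)$. We write
$$\kappa=b\langle N\rangle=2\pi/\Theta,\qquad L=\ln M.$$

To compare closed paths with chains, divide the $M\ge8$ steps into four consecutive, nearly equal windows. Each lasts at least $b/8$. Let $J$ be a nonempty proper subset of the windows. If we follow the paths through $P$, the links in $J$ form $N$ open strings, or $2N$ when $J=\{1,3\}$ or $\{2,4\}$. Integrating out the other beads leaves at most $2N$ heat kernels of duration at least $b/8$, each bounded by a constant. Hence:

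**(D)** *The marginal of $w_P$ on the links in $J$ is at most $C^N$ times the law of independent stationary chains.*

The link lengths of a chain are independent, so (D) and (2.3) give
$$\int dw_P\le C^N,\qquad\int dw_P\Big|\sum_{\rm links}s^2-4Nb\Big|\le C^N\sqrt h.\tag{2.9}$$

Constants in the lemmas depend only on $b$. Constants in the theorems may depend on the ensemble, but not on $M$, $\alpha$ or $n$.

## III. Theoretical study

**Theorem 1 (shapes).** *Consider an admissible ensemble.*

*(a) For every $M$, each bead is uniformly distributed. Seen from that bead, the configuration has a law that does not depend on the bead's position and is invariant under rotations about it. In particular, the direction of a link is uniform and independent of its length at every latitude.*

*(b) For $0<\vartheta<\pi$, the mean number of links whose azimuth changes by more than $\vartheta$ in absolute value is, as $M\to\infty$,*
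$$\frac\kappa\pi\Big[\frac{\pi-\vartheta}{\sin^2\vartheta}+\cot\vartheta\Big]+o(1).\tag{3.1}$$

**Theorem 2 (winding).** *In an admissible ensemble, the following hold for all sufficiently large $M$.*

*(a) For all real $\alpha$,*
$$\big|\langle e^{2\pi i\alpha W}\rangle-1+\kappa\,\alpha\tanh(\alpha L/2)\big|\le C\alpha^2.\tag{3.2}$$

*(b) For all $n\ge1$,*
$$\Big|{\rm Prob}(W\ge n)-\frac{\kappa}{L\sinh(2\pi^2n/L)}\Big|\le Cn^{-4/3}.\tag{3.3}$$

*(c) With $B_{2k}$ the Bernoulli numbers and $k\ge1$ fixed,*
$$\langle W^2\rangle=\frac{\kappa L}{4\pi^2}+O(1),\qquad\langle W^{2k}\rangle=\Big[\frac{2(4^k-1)|B_{2k}|}{(2\pi)^{2k}}\,\kappa+o(1)\Big]L^{2k-1}.\tag{3.4}$$

*(d) If the weight is independent of $M$ and $W$ is the winding of the continuous paths, then (a) and (b) hold with main terms $\kappa|\alpha|$ and $\kappa/(2\pi^2n)$.*

The proof of Theorem 2 shows that the average over axes in (2.8) is nearly the same for most configurations. We proceed from one link to open chains and then to closed paths.

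### A. Proof of Theorem 1

Choose measurably a rotation $R_x$ taking $\hat z$ to $x$. The configuration $X$ seen from its bead $x$ is $R_x^{-1}X$. We may replace $X$ by $gX$, with $g$ an independent uniform rotation. Write $gR_x=R_{gx}\gamma$, where $\gamma$ fixes $\hat z$. Then $gx$ and $\gamma$ are uniform and independent of each other and of $X$. The configuration seen from $gx$ is $\gamma R_x^{-1}X$, which proves (a).

For (b), average over axes. The number $|\delta_u|$ is the angle under which the link is seen from $\pm u$. By (2.7), the axes with $|\delta_u|>\vartheta$ lie within $O(s)$ of $\pm x$, so their measure is at most $Cs^2$.

In the plane, the points that see a segment of length $s$ under an angle greater than $\vartheta$ fill two circular segments. Their total area is $s^2c/2$, where $c$ is the bracket in (3.1). Magnifying the neighborhoods of $\pm x$ by $1/s$ shows that the measure of these axes is $s^2(c+o(1))/4\pi$ as $s\to0$. Summing over links with (D) and (2.9) gives (3.1). ∎

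### B. One link

Take $0<\alpha\le\frac12$ and $h\le e^{-2}$. Define
$$\ell=\tfrac12\ln(1/h),\qquad\omega=\alpha\tanh(\alpha\ell)\le\min(\alpha,\alpha^2\ell),$$
$$d_u(x)=\max(|u\times x|,\sqrt h),\qquad y_u(x)=-\ln d_u(x)\in[0,\ell].$$
As functions of $u$, $1/d$ is bounded in $L^q$ for $q<2$, and $y$ is bounded in every $L^q$ with $q<\infty$, uniformly in $h$. Also $\int du/d^2\le C\ell$.

Our comparison function is the radial solution for a flux line with a reflecting core:
$$\psi_u(x)=\Psi(y_u(x)),\qquad\Psi(y)=\frac{\cosh\alpha(\ell-y)}{\cosh\alpha\ell}.$$
It satisfies $\Psi''=\alpha^2\Psi$, $0<\Psi\le\Psi(0)=1$, $\Psi'(0)=-\omega$ and $\Psi'(\ell)=0$. Consequently
$$|\Psi'|\le\min\{\alpha,\alpha^2(\ell-y)\},\qquad|\Psi'+\omega|\le\alpha^2y,\qquad1-\Psi\le\alpha y.\tag{3.5}$$

For a link from $x$ to $x'$ of length $s$, put $r=\max(s,\sqrt h)$ and
$$\xi_u=e^{i\alpha\delta_u(x,x')}\psi_u(x')-\psi_u(x).$$
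Let $\xi^s_u$ be its average over the direction of the link, at fixed $x$ and $s$.

**Lemma 1.**
$$|\xi_u|\le\frac{C\alpha r^2}{\sqrt h\,d_u(x)},\qquad\int du\,\Big|\xi_u^s+\frac{\omega s^2}4\Big|\le\frac{C\alpha^2r^4}h.\tag{3.6}$$

*Proof.* Reflection in the plane of $u$ and $x$ reverses $\delta$ and preserves $\psi$. We may therefore replace $e^{i\alpha\delta}$ by $\cos\alpha\delta$ in $\xi^s_u$.

First consider the axes with $|u\times x|\le2r$, which have measure at most $Cr^2$. Both ends of the link have $\ell-y\le\ln(3r/\sqrt h)$. By (3.5),
$$|\psi_u(x')-\psi_u(x)|\le C\alpha^2r/\sqrt h.$$
Thus $|\xi_u|\le C\alpha r/\sqrt h$, which gives the first bound because $d_u(x)\le2r$. Also $|\xi_u^s|\le C\alpha^2r/\sqrt h$. These axes contribute at most $C\alpha^2(r^3/\sqrt h+\ell r^4)\le C\alpha^2r^4/h$ to the integral.

Now let $d=|u\times x|>2r$, and use polar coordinates $(\theta,\varphi)$ about $u$. Within distance $s$ of $x$ we have $\sqrt h<d/2\le\sin\theta\le3d/2$. There
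$$y-i\varphi=-\ln(\sin\theta\,e^{i\varphi}),$$
and $\sin\theta\,e^{i\varphi}$ is a linear function of the Cartesian coordinates. Hence the $k$th derivatives of $y$ and $\delta$ along unit-speed geodesics are $O(d^{-k})$ for $k\le3$. In particular $|\xi_u|\le C\alpha s/d$, which completes the first bound.

Put $g=\cos(\alpha\delta)\Psi(y)$. Every term of its third derivative contains a factor $\alpha^2$ or $\Psi'$. Taylor's formula, averaged over directions, together with (3.5) gives
$$\xi^s_u=\frac{s^2}4\Delta g(x)+O\Big(\alpha^2s^3\,\frac{1+\ln(d/\sqrt h)}{d^3}\Big).$$
We have $\Delta y=1$, $|\nabla y|^2=\cot^2\theta$, and $\delta=0$ at $x$. Therefore
$$\Delta g(x)=\Psi''\cot^2\theta+\Psi'-\frac{\alpha^2\Psi}{\sin^2\theta}=\Psi'-\alpha^2\Psi=-\omega+O\big(\alpha^2(1+y)\big).$$
Finally,
$$\int_{d>2r}du\,\frac{1+\ln(d/\sqrt h)}{d^3}\le C\,\frac{1+\ln(r/\sqrt h)}r\le\frac C{\sqrt h}.$$
These axes contribute at most $C\alpha^2(s^2+s^3/\sqrt h)\le C\alpha^2r^4/h$. ∎

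For a step of a chain, write $\xi=\bar\xi+\eta$, where $\bar\xi_u(x)=\mathbb E[\xi_u\,|\,x]$ depends only on $u\cdot x$. Let $\|\cdot\|$ denote the root mean square over the chain. Lemma 1 and (2.3) imply
$$\int du\,|\bar\xi_u+h\omega|\le C\alpha^2h,\qquad|\bar\xi_u|\le\frac{C\alpha\sqrt h}{d_u(x)},\tag{3.7}$$
$$|\eta_u|\le\frac{C\alpha r^2}{\sqrt h\,d_u(x)},\qquad\Big\|\int du\,\eta_u\Big\|\le C\alpha^2\sqrt h.\tag{3.8}$$
The first bound uses $\omega h^2\le\alpha^2h$. For the last, invariance under rotations about $x$ gives
$$\Big|\int\xi_u\,du\Big|=\Big|\int\xi^s_u\,du\Big|\le C\alpha^2(\ell r^2+r^4/h),$$
whose root mean square is at most $C\alpha^2\ell h\le C\alpha^2\sqrt h$.

### C. Open chains

The *phase* of a chain $x_0,\dots,x_m$ after $j$ links is $Z_j(u)=\prod_{k<j}e^{i\alpha\delta_u(x_k,x_{k+1})}$. Suppressing $u$, we have the telescoping identity
$$Z_m\psi(x_m)-\psi(x_0)=\sum_{j<m}Z_j\bar\xi(x_j)+\sum_{j<m}Z_j\eta_j.\tag{3.9}$$
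The terms of the last sum are martingale differences.

We will also use Kac's moment inequality. Suppose $a_j\ge0$ is adapted and, for every $j$, the conditional mean of $\sum_{i\ge j}a_i$ given the history through $j$ is at most $B$. Ordering the indices and conditioning successively gives
$$\mathbb E\Big(\sum a_j\Big)^k\le k!\,B^{k-1}\,\mathbb E\sum a_j.\tag{3.10}$$

**Lemma 2.** *Let a chain start at any point, and let $f$ be a complex function with $|f(u)|\le1/d_u(v)$ for some point $v$. Then*
$$\Big\|\int du\,f\,(Z_m-1)\Big\|\le C\alpha.$$

*Proof.* Integrate (3.9) against $f$. Replacing $\psi$ by $1$ on the left costs at most $C\alpha$, by (3.5) and Hölder's inequality.

For the martingale, put $K(x)=\int du/[d_u(v)d_u(x)]$. Cauchy–Schwarz gives $K\le C\ell$. Young's inequality for zonal kernels, with both factors in $L^{8/5}$, gives $\|K\|_4\le C$. By (2.3), $\mathbb EK(x_j)^2\le C(jh)^{-1/2}$ for $j\ge1$. Orthogonality and (3.8) bound the mean square of the martingale by
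$$C\alpha^2h\sum_{j<m}\mathbb EK(x_j)^2\le C\alpha^2\Big[h\ell^2+h\sum_{j=1}^M(jh)^{-1/2}\Big]\le C\alpha^2.$$

The remaining sum is at most $\sum_jA(x_j)$ in modulus, where $A(x)=\int du\,|f(u)|\,|\bar\xi_u(x)|$. By (3.7) and Young's inequality,
$$A\le C\alpha\sqrt h\,\ell\le C\alpha,\qquad\|A\|_{3/2}\le\|f\|_{3/2}\|\bar\xi\|_1\le C\alpha h.$$
Using (2.3) with $q=3$, we obtain from any starting point
$$\mathbb E\sum_jA(x_j)\le C\alpha+C\alpha h\sum_{j=1}^M(jh)^{-2/3}\le C\alpha.$$
Inequality (3.10) with $k=2$ finishes the proof. ∎

Applying (3.9) a second time, with Lemma 2 controlling its terms, gains another factor of $\alpha$.

**Lemma 3.** *Let $Z$ be the product of the phases of $N'$ independent stationary chains, of total duration $t$. Then*
$$\Big\|\int du\,(Z-1)+t\omega\Big\|\le CN'^2\alpha^2.$$

*Proof.* Add the chains one at a time. Let $x_0,\dots,x_m$ be the current chain, let $Y_0$ be the product of the phases of the earlier ones, and put $Y_j=Y_0Z_j$. It suffices to show
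$$\Big\|\int du\,(Y_m-Y_0)+mh\omega\Big\|\le CN'\alpha^2.\tag{3.11}$$

Suppose $f$ is determined by $x_j,x_{j+1}$ and satisfies $|f(u)|\le1/d_u(x_j)$. Conditionally on these two points,
$$\Big\|\int du\,f\,(Y_j-1)\Big\|\le CN'\alpha.\tag{3.12}$$
To see this, telescope $Y_j-1$ into at most $N'$ terms. Each is the phase of one chain minus one, multiplied by phases of other chains. Condition on those other chains and absorb their unimodular phases into $f$. Lemma 2 then applies to each term. For the current chain we apply it backwards in time: by stationarity and reversibility, $x_j,\dots,x_0$ is a chain started at $x_j$, with phase $\overline{Z_j}$.

Now multiply (3.9) by $Y_0$ and integrate over $u$. We estimate the three resulting terms.

*The left side.* Write $Y\psi=Y+(\psi-1)+(Y-1)(\psi-1)$. The integral of $\psi_u(x)-1$ does not depend on $x$, so it cancels between the two ends. Since $|\psi-1|\le\alpha/d$, Eq. (3.12) bounds the integrals of the product terms by $CN'\alpha^2$. The left side is thus $\int(Y_m-Y_0)\,du$ up to this error.

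*The drift.* By (3.7),
$$\int Y_j\bar\xi(x_j)\,du=-h\omega-h\omega\int(Y_j-1)\,du+O(\alpha^2h).$$
Use (3.12) with $f=1$ and sum over $j$. The result is $-mh\omega$, with an error of norm at most $CN'\alpha^2$.

*The martingale.* Write $\int Y_j\eta_j=\int\eta_j+\int(Y_j-1)\eta_j$. By (3.8) and (3.12), its mean square is at most
$$C\alpha^4h+CN'^2\alpha^4\,\mathbb Er^4/h\le CN'^2\alpha^4h.$$
The at most $b/h$ terms are orthogonal, so their sum has norm at most $CN'\alpha^2$. This proves (3.11). ∎

### D. Closed paths

**Lemma 4.** *For all $N$ and $P$, all real $\alpha$, and $M\ge\max(8,e^2b)$,*
$$\int dw_P\,\Big|\int du\,\big(1-e^{2\pi i\alpha W(u)}\big)-Nb\,\alpha\tanh\frac{\alpha L}2\Big|\le C^N\alpha^2.\tag{3.13}$$

*Proof.* For $|\alpha|>\frac12$ this follows from (2.9). By symmetry we may assume $0<\alpha\le\frac12$.

Let $\zeta_k(u)$ be the product of the link phases in window $k$. For a set $J$ of windows, put $\zeta_J=\prod_{k\in J}\zeta_k$, and let $t_J$ be the total duration of its links. The full product is $e^{2\pi i\alpha W(u)}$, with total duration $Nb$. Summing over all subsets, we have $\sum_J(-1)^{|J|}=0$ and $\sum_J(-1)^{|J|}t_J=0$. Expanding $\prod_k(\zeta_k-1)$ therefore gives
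$$\int(e^{2\pi i\alpha W}-1)\,du+Nb\omega=\int\prod_{k=1}^4(\zeta_k-1)\,du-{\sum_J}'(-1)^{|J|}\Big[\int(\zeta_J-1)\,du+t_J\omega\Big],$$
where the primed sum runs over the nonempty proper subsets.

By (D) and Lemma 3, each bracket has $L^1(w_P)$ norm at most $C^N\alpha^2$. For the product, use
$$2\prod_k|\zeta_k-1|\le|\zeta_1-1|^2|\zeta_3-1|^2+|\zeta_2-1|^2|\zeta_4-1|^2.$$
By (D) we may estimate each term with its two windows independent and stationary. Then $\mathbb E|\zeta_k(u)-1|^2$ does not depend on $u$, so Lemma 3 gives
$$\mathbb E|\zeta_k(u)-1|^2=2\,{\rm Re}\,\mathbb E\int(1-\zeta_k)\,du\le CN^2\alpha.$$
The product thus also contributes at most $C^N\alpha^2$.

Finally, $\ell=(L-\ln b)/2$ and $|\partial\omega/\partial\ell|\le\alpha^2$. We may therefore replace $\ell$ by $L/2$ within the stated error. ∎

### E. Proof of Theorem 2

*Part (a).* Insert (3.13) into (2.4) and (2.8). The error is at most $\alpha^2\,\Xi_M^{-1}\sum_Ng_NC^N$, which is $O(\alpha^2)$ by admissibility.

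*Part (b).* For a fixed configuration, let $\mu$ be the distribution of $W(u)$ under $du$. It is a symmetric probability measure, whatever the sign of $G_M$. Let $\nu$ be the symmetric measure on $\mathbb R\setminus\{0\}$ with
$$\nu([x,\infty))=\frac1{L\sinh(2\pi^2x/L)}\qquad(x>0).$$
Its density is at most $C/x^2$. Integration by parts and the identity $\int_0^\infty\frac{\sin kx}{\sinh cx}\,dx=\frac\pi{2c}\tanh\frac{\pi k}{2c}$ give the known Lévy representation [17]
$$\int(1-\cos2\pi\alpha x)\,\nu(dx)=\alpha\tanh(\alpha L/2).$$
Thus Lemma 4 bounds $\mu-Nb\nu$ tested against $1-\cos2\pi\alpha x$.

Put $\varepsilon=n^{2/3}/2$. Choose even functions $f_-\le\mathbf 1_{|x|\ge n}\le f_+$, with values in $[0,1]$, that agree with the indicator unless $\big||x|-n\big|\le\varepsilon$. We take $1-f_\pm$ to be the indicator of an interval convolved with a smooth bump of width $\varepsilon$. Fourier inversion gives
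$$f_\pm(x)=\int q_\pm(\alpha)(1-\cos2\pi\alpha x)\,d\alpha,\qquad|q_\pm(\alpha)|\le\frac C{|\alpha|(1+\varepsilon|\alpha|)^3}.$$
By Lemma 4,
$$\int dw_P\,|\mu(f_\pm)-Nb\,\nu(f_\pm)|\le C^N\varepsilon^{-2}.$$
Also $\nu(f_+-f_-)\le C\varepsilon/n^2$. Since $\mu$ and $\nu$ are positive,
$$\int dw_P\,\big|\mu(|x|\ge n)-Nb\,\nu(|x|\ge n)\big|\le C^Nn^{-4/3}.$$
Averaging with $G_M$ and using the symmetry of $\mu$ and $\nu$ proves (3.3).

*Part (c).* Divide (3.2) by $\alpha^2$ and let $\alpha\to0$ at fixed $M$. This gives the variance.

For the higher moments, fix an axis and a stationary chain. Given the polar angles of the beads, the increments $\delta_j$ are independent and symmetric. Khintchine's inequality gives
$$\mathbb E\Big(\sum\delta_j\Big)^{2k}\le C_k\,\mathbb E\Big(\sum\delta_j^2\Big)^k.$$
By (2.7) and $|\delta_j|\le\pi$, we have $\mathbb E[\delta_j^2\,|\,x_j]\le Ch/d_u(x_j)^2$. Thus $\mathbb E\sum\delta_j^2\le C\ell$ for a stationary chain. From an arbitrary starting point, (2.3) bounds the same mean by
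$$C+C\ell\sum_{j=1}^Mj^{-1}\le C\ell^2.$$
Now (3.10) yields $\mathbb E(\sum\delta_j)^{2k}\le C_k\ell^{2k-1}$. Splitting $W$ into its $4N$ pieces and using (D), we get
$$\int dw_P\,W^{2k}\le C_k^NL^{2k-1}.$$

Consider
$$\phi(x)=\frac L2\Big\langle1-\cos\frac{4\pi xW}L\Big\rangle-\kappa\,x\tanh x,\qquad|x|\le1.$$
By (a), $|\phi|\le C/L$. By the moment bound, each even derivative of $\phi$ is bounded uniformly in $M$. For $0<\varepsilon\le1$, finite differences give
$$|\phi^{(2k)}(0)|\le C_k\big(\varepsilon^{-2k}\sup|\phi|+\varepsilon^2\sup|\phi^{(2k+2)}|\big).$$
Hence $\phi^{(2k)}(0)\to0$ as $M\to\infty$. The $2k$th derivative of $x\tanh x$ at zero is $4^k(4^k-1)B_{2k}$, and (3.4) follows.

*Part (d).* Brownian paths have zero area, so they avoid $\pm u$ for almost every $u$. For such $u$, the inscribed polygons have the same winding as the paths once $M$ is large. By dominated convergence, (3.13) holds for the continuous paths with $|\alpha|$ in place of $\alpha\tanh(\alpha L/2)$. The proofs of (a) and (b) then apply with $\nu(dx)=dx/(2\pi^2x^2)$. ∎

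### F. The plasma is admissible

The weight (2.5) depends only on distances, so it is rotation invariant. By (2.2) and $|x_i-x_j|\le2$,
$$|G_M|\le z^Ne^{-\beta e^2N(N-1)/4a}.$$
This gives the second condition.

Brownian paths on a surface almost surely do not collide, so $V$ is continuous along them and its Riemann sums converge. By (2.2) and (2.9), the weight (2.5) without $\chi$ converges in $w_P$-measure to
$$z^Ne^{-2Nb/3}\exp\Big[-\frac\beta b\int_0^bV\,dt\Big]>0.\tag{3.14}$$
For exact fermions, bosons and distinguishable particles, dominated convergence and the Feynman–Kac formula show that $\Xi_M$ tends to a positive partition function.

For restricted paths it suffices, by Fatou's lemma, to find a set of positive $w_{\rm id}$-measure on which (2.6) holds for all $M$. Place $N$ distinct points on a quarter of a great circle. Their matrix $[e^{-s^2(x_i,x_k)/4t}]$ is a one-dimensional Gaussian kernel matrix, so it is positive definite for every $t>0$.

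Now perturb both arguments of the kernel slightly. For $t$ below some $t_0>0$, the identity term dominates the determinant, uniformly over small perturbations. For $t_0\le t\le b$, the determinant stays positive by continuity and compactness. All loops confined to small enough discs about these points therefore satisfy (2.6), and such loops have positive measure. ∎

### G. Flux response and optimality

A flux of $\alpha$ quanta along the polar axis multiplies the weight of a configuration by $e^{2\pi i\alpha W}$. Apply Theorem 2(d) to the exact fermion weight, which is (3.14) times ${\rm sgn}\,P$. At any fixed $N$, coupling and positive temperature, the free energy satisfies
$$\mathcal F(\alpha)-\mathcal F(0)=\frac{N\lambda}{a^2}\,|\alpha|+O(\alpha^2).\tag{3.15}$$
No nodal approximation enters this statement.

A single free particle provides an independent check. With flux, its levels are $\Lambda(\Lambda+1)\lambda/a^2$, where $\Lambda=k+|m+\alpha|$, $k\ge0$ and $m\in\mathbb Z$. With $f(\Lambda)=e^{-b\Lambda(\Lambda+1)}$ and $0\le\alpha\le1$, its partition function is
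$$\mathcal Z(\alpha)=\sum_{n\ge0}(n+1)\big[f(n+\alpha)+f(n+1-\alpha)\big].$$
Thus $\mathcal Z'(0^+)=\sum_nf'(n)=-b\,\mathcal Z(0)$, in agreement with (3.15). Moreover,
$$\mathcal Z''(0^+)=\sum_{n\ge0}(2n+1)\big[b^2(2n+1)^2-2b\big]f(n),$$
which is positive for $b>2$. The remainder in (3.2) therefore cannot be replaced by $o(\alpha^2)$ uniformly in $M$.

## IV. Conclusions

The equilibrium paths defined by the geodesic action of Ref. [2] have the same shapes at the poles as at the equator. What changes with latitude is how a link appears in the coordinates $(\theta,\varphi)$. By (3.1), an average of $\pi/\Theta$ links jump by more than a quarter turn in azimuth when $M$ is large. They lie close to the poles, and interpolation in these coordinates would draw them as arcs along the parallels.

The winding obeys the universal law (3.2). Its tail is $1/(\pi\Theta n)$ for $1\ll n\ll\ln M$ and is cut off exponentially on the scale $\ln M$. Its variance is
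$$\langle W^2\rangle=\frac{\ln M}{2\pi\Theta}+O(1).$$
The coefficient involves the full density, where the formula of Nelson and Stern [13] for a rod of fixed radius involves the superfluid density. It is the same for distinguishable particles, which never exchange. Large winding in $\varphi$ is therefore no evidence of superconductivity, in contrast with the winding estimator on a torus [18]. At given $\Theta$, any information about exchange in $\langle W^2\rangle$ lies in the bounded remainder.

Our constants depend on the thermodynamic state and are not uniform as $N\to\infty$. We do not decide whether the plasma superconducts, and we do not study the lengths of permutation cycles. The theorems concern equilibrium with rotation-invariant weights. They do not cover Monte Carlo dynamics or the coordinate form of the link action used in Ref. [3].
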